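\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Cond}{\mathrm{Cond}}

\begin{document}
\title{Incompleteness Beyond Arithmetic in Third Quantized Theories Like Group Field Theory and String Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It has been argued that third quantized theories of quantum gravity are subject to G\"odel's theorems, and that they can be completed by a non-algorithmic principle which recognizes G\"odel sentences as true. We prove a stronger form of incompleteness directly from the field equations, and determine its exact degree. We construct a one-parameter family of polynomial actions, bounded below, for one gauge invariant group field on $SU(2)^4$. In this family, the existence of a non-zero solution is $\Sigma^1_1$-complete. The same holds for a family of cubic theories obeying the algebraic axioms of open string field theory. Thus, even the addition of every true sentence of arithmetic leaves infinitely many cases undecided, and the oracle needed to settle them all is exactly Kleene's $\mathcal O$. We also classify the problem for smooth solutions, Sobolev solutions and solutions with finitely many spins. Finally, we obtain a single action which has non-zero solutions, each of which encodes the full truth set of arithmetic.
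\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

The singularity theorems show that general relativity cannot be the final description of spacetime \cite{Penrose,HawkingPenrose}. Many approaches to quantum gravity therefore treat geometry as something to be produced dynamically. Third quantization does this through a field whose quanta are themselves geometries \cite{Giddings}. Group field theory (GFT) has this structure \cite{Boulatov,Ooguri}, and string field theory (SFT) \cite{Witten} can be viewed in the same way. In GFT the zero field describes no space at all, and macroscopic geometries are sought among condensates, which in the mean field description are non-zero solutions of the field equation \cite{GOS}. So, one of the first questions to ask about such a theory is whether it has any non-zero solution.

Faizal, Shabir and Khan listed the axioms common to SFT and GFT, and argued that G\"odel's theorems \cite{Godel} apply to the resulting formal system $\F$ \cite{FSK}. They proposed to restore completeness through a non-algorithmic principle $\mathcal N$, which recognizes G\"odel sentences as true and allows them to be added to $\F$. This proposal was later developed using Tarski's undefinability theorem, with an external truth predicate in the role of $\mathcal N$ \cite{FSKTarski,FKSMP,FKSM}. In these works, the ability of the theory to express arithmetic is assumed. No property of a specified action is shown to be undecidable, and the strength required of $\mathcal N$ is not determined.

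Definite undecidable problems are known elsewhere in physics \cite{Review}, and their relevance to quantum gravity was raised by Geroch and Hartle \cite{GerochHartle}. They include the spectral gap \cite{CPW}, supersymmetry breaking in two dimensions \cite{Tachikawa}, and frustration-freeness when the local dimension is not fixed \cite{Shiraishi}. Under semiclassical holographic assumptions, the result for the spectral gap has been transferred to the selection of a bulk geometry \cite{Mir}. Closer to the actions used here, the positivity of trace polynomials in all dimensions is undecidable \cite{ABDR,DebusSchabert}. All these constructions encode the halting problem. The exact value of a nonlocal game lies one level higher, being $\Pi^0_2$-complete \cite{MNY}. In each case, the instances constructed are settled by the true sentences of arithmetic. So, these results leave open the possibility that a truth predicate for arithmetic is all that quantum gravity needs.

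In this paper, we show that this is false for the class of theories defined by the axioms of \cite{FSK}. The existence of a non-zero solution is complete for the class $\Sigma^1_1$, and so lies above the whole arithmetical hierarchy (Theorem~\ref{main}). To our knowledge, no such result was known for the field equation of a polynomial action. It gives a G\"odel sentence with a direct physical reading (Corollary~\ref{godel}), and it fixes the strength of any completion (Theorem~\ref{strength}).

Several of our tools are borrowed. Reaching $\Sigma^1_1$ through a condition that recurs infinitely often is an idea of Harel \cite{Harel}, and storing a computation along a clock goes back to Feynman \cite{Feynman}. Solving operator relations by weighted shifts, and storing several operators as blocks of one, are standard in the theory of $*$-algebras \cite{OS}. The new step is to convert recurrence into an exact sum rule for the norm of the field, and to enforce that sum rule by an action with no unwanted critical points.

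\section{Third Quantized Theories and Their Condensates}

A third quantized theory has an action of the form
\begin{equation}
S(\Psi)=\tfrac12\langle\Psi,\mathcal K\Psi\rangle+\mathcal V(\Psi),
\end{equation}
where the interaction $\mathcal V$ is built from an associative star product and an inner product. The field belongs to the Hilbert space defined by this inner product. We call $\Psi$ a \emph{condensate} if
\begin{equation}
\nabla S(\Psi)=0,\qquad \Psi\neq0 .
\end{equation}
The name comes from GFT. There, a square integrable $\Psi$ defines a coherent state with $\|\Psi\|^2$ quanta on average, and the expectation value of the normal ordered field equation in this state is the classical equation \cite{GOS}.

To measure the difficulty of finding condensates, we use standard notions from logic \cite{Rogers}. A set of integers $j$ is $\Sigma^0_1$ if it is defined by $\exists u\,D(j,u)$, and $\Sigma^0_2$ if it is defined by $\exists u\,\forall v\,D(j,u,v)$, with $D$ decidable. Any finite number of quantifiers over integers gives an \emph{arithmetical} set. A set is $\Sigma^1_1$ if it is defined by the existence of an infinite sequence of integers with an arithmetical property. Complements are denoted by $\Pi$ in place of $\Sigma$. A set is \emph{complete} for its class if every set in the class reduces to it by a computable map. Sets which are both $\Sigma^1_1$ and $\Pi^1_1$ are called \emph{hyperarithmetical}. We will use the following known facts.

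\medskip
1. \textbf{Real Algebra}: There is an algorithm which decides every first-order sentence about the ordered field of real numbers \cite{Tarski}.

2. \textbf{Hierarchy}: The set $\mathrm{Th}(\mathbb N)$ of true sentences of arithmetic is hyperarithmetical. A $\Sigma^1_1$-complete set is not $\Pi^1_1$. Kleene's set $\mathcal O$ of ordinal notations is $\Pi^1_1$-complete \cite{Rogers}.

3. \textbf{Trees}: Let $\mathcal T_j$ consist of the finite sequences $\sigma$ of natural numbers such that the $j$-th Turing machine does not halt within $|\sigma|$ steps on any initial segment of $\sigma$. These trees are uniformly decidable, and every computable tree has the same infinite branches as one of them. The set of $j$ for which $\mathcal T_j$ has an infinite branch is $\Sigma^1_1$-complete. Furthermore, some $\mathcal T_j$ has infinite branches but no hyperarithmetical one \cite{Kleene,Rogers}.

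4. \textbf{Counter Machines}: Every algorithm can be executed by a machine with finitely many states and finitely many counters, which it can raise, lower and test for zero \cite{Minsky}.

\section{Axioms of String Field Theory and Group Field Theory}

We first fix the structures to which our results apply. By a \emph{cubic theory} we mean a model of the following algebraic axioms of open SFT \cite{Witten}.

\medskip
1. \textbf{Star Product}: The fields form an associative algebra $\B$, graded by ghost number.

2. \textbf{BRST Operator}: There is a graded derivation $Q$ of ghost number one, with $Q^2=0$.

3. \textbf{Inner Product}: There is a linear functional $\int$, supported on ghost number three, which vanishes on the image of $Q$. The pairing $\int\psi\star\psi'$ is graded symmetric and non-degenerate.

4. \textbf{Action Principle}: For $\psi$ of ghost number one, the action is $\frac12\int\psi\star Q\psi+\frac13\int\psi\star\psi\star\psi$. It gives the field equation $Q\psi+\psi\star\psi=0$, and it is invariant under $\delta\psi=Q\chi+\psi\star\chi-\chi\star\psi$.

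\medskip
For GFT, we use the following realization of the axioms of \cite{FSK}, with $G=SU(2)$.

\medskip
1. \textbf{Gauge Invariant Field}: Let $\A$ be the space of real square integrable functions on $G^4$ with $A(hg_1,\dots,hg_4)=A(g_1,\dots,g_4)$ for all $h\in G$. The group field is complex,
\begin{equation}
\Psi=\Phi+i\Theta,\qquad \Phi,\Theta\in\A .
\end{equation}

2. \textbf{Inner Product}: We set $\langle A,B\rangle=\int AB$, with the normalized Haar measure, and write
\begin{equation}
\nu=\|\Psi\|^2=\|\Phi\|^2+\|\Theta\|^2 .
\end{equation}

3. \textbf{Star Product}: Two tetrahedra are glued along two faces,
\begin{equation}
(A\star B)(g_1,g_2,g_3,g_4)=\int dh\,dh'\,A(g_1,g_2,h,h')\,B(h,h',g_3,g_4),
\end{equation}
and $A^\dagger(g_1,g_2,g_3,g_4)=A(g_3,g_4,g_1,g_2)$. Both operations preserve gauge invariance. Each $A$ is the kernel of a Hilbert--Schmidt operator on the real Hilbert space $\Hs=L^2(G^2)$, and $\star$ is the composition of operators. So, it is associative and $\|A\star B\|\le\|A\|\|B\|$. We will usually omit this star.

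4. \textbf{Action Principle}: A \emph{vertex} is a product of pairings $\langle A,B\rangle$, where $A$ and $B$ are non-empty words in $\Phi,\Theta,\Phi^\dagger,\Theta^\dagger$. A \emph{polynomial action} is a finite sum of vertices with rational couplings. It is invariant under the global rotations $g_i\to g_ih$. Its gradient is a finite sum of words multiplied by products of pairings, and so it is Lipschitz on bounded sets.

\medskip
We will also need the spin cutoff. Let $\A_\Lambda\subset\A$ consist of the fields with all spins at most $\Lambda/2$. These are the invariant polynomials of degree at most $\Lambda$ in each $g_i\in S^3\subset\mathbb R^4$. They form a finite dimensional algebra closed under $\dagger$, and so $\nabla S$ maps $\A_\Lambda\oplus i\A_\Lambda$ to itself. The integrals of monomials over $S^3$ are rational and computable. Thus, by averaging monomials over $h$, we can compute a basis in which $\star$, $\dagger$, the inner product and the Laplacian $\Delta$ have rational coefficients. A field with rational coordinates in such a basis will be called a \emph{rational field}.

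Now every polynomial action can be rewritten as a cubic theory. This combines auxiliary fields with the familiar passage from a potential to a cyclic algebra (compare \cite{KS}).

\begin{proposition}\label{cubic}
For every polynomial action $S$, there is a cubic theory whose non-zero solutions are in bijection with the condensates of $S$. Its algebra and its integral depend only on the list of vertices of $S$. The couplings enter only through $Q$.
\end{proposition}

\begin{proof}
Put $z_0=\Psi$. Let $z_1,\dots,z_J$ list all initial segments of length at least two of the words in $S$, all pairings in $S$, and all products of pairings needed to build its vertices. Each takes values in $\A$ or in $\mathbb R$. We can order them so that $z_j=\Gamma_j(z,z)$, where $\Gamma_j$ is a bounded bilinear map which involves only $z_0,\dots,z_{j-1}$. These equations define $z(\Psi)$. Each vertex is one of the $\Gamma_j(z,z)$, and so $S(\Psi)=f(z(\Psi))$ for a bounded quadratic form $f$. Now treat the $z_j$ as independent, introduce multipliers $\eta_j$, and set
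\begin{equation}
\widehat S(z,\eta)=f(z)+\sum_{j=1}^J\langle\eta_j,\,z_j-\Gamma_j(z,z)\rangle .
\end{equation}
Varying $\eta$ gives $z=z(\Psi)$. Varying $z_J,\dots,z_1$, in this order, then determines $\eta_J,\dots,\eta_1$ uniquely. As $\widehat S(z(\Psi),\eta)=S(\Psi)$ identically, the chain rule shows that the remaining equation is $\nabla S(\Psi)=0$. The solution $\Psi=0$ corresponds to $z=\eta=0$.

Let $\mathcal E$ be the real Hilbert space of all $\psi=(z,\eta)$. We can write $\widehat S=\frac12\langle\psi,\mathcal K\psi\rangle+\frac13C(\psi,\psi,\psi)$, where $\mathcal K$ is bounded and symmetric, and $C$ is a bounded, cyclically invariant trilinear form independent of the couplings. Take
\begin{equation}
\B^0=\mathbb R1,\qquad \B^1=\mathcal E,\qquad \B^2=\mathcal E^*,\qquad \B^3=\mathbb R\omega,\qquad \textstyle\int\omega=1,
\end{equation}
with $1$ as the unit. For $\psi,\psi'\in\B^1$ and $\varphi\in\B^2$, define
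\begin{equation}
\psi\star\psi'=C(\psi,\psi',\cdot\,),\qquad \psi\star\varphi=\varphi\star\psi=\varphi(\psi)\,\omega,\qquad Q\psi=\langle\mathcal K\psi,\cdot\,\rangle .
\end{equation}
Products of ghost number above three vanish, and $Q$ vanishes on $\B^0$, $\B^2$ and $\B^3$. The only non-trivial case of associativity involves three elements of $\B^1$, where it is the cyclicity of $C$. The only non-trivial case of the Leibniz rule involves two elements of $\B^1$, where it is the symmetry of $\mathcal K$. The other axioms hold by definition, and the action is $\widehat S$.
\end{proof}

Here the gauge parameters are multiples of the unit, so no non-zero solution is pure gauge. We do not claim that these algebras come from a worldsheet theory.

\section{G\"odel's Theorems Applied to the Field Equations}

We can now state the main result. Here $H^s$ denotes the Sobolev space on $G^4$.

\begin{theorem}\label{main}
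There is a family of polynomial actions
\begin{equation}\label{action}
S_n=\tfrac12\nu-\tfrac12\nu^2+\tfrac16\nu^3+V_n,\qquad n\in\mathbb N,
\end{equation}
with $V_n\ge0$, with one fixed finite list of vertices, and with couplings polynomial in $n$, such that the set of $n$ for which $S_n$ has
\begin{enumerate}
\item[(a)] a condensate is $\Sigma^1_1$-complete;
\item[(b)] a smooth condensate is $\Sigma^1_1$-complete;
\item[(c)] a condensate in $H^s$ is $\Sigma^0_2$-complete, for each integer $s\ge1$;
\item[(d)] a condensate with finitely many spins is $\Sigma^0_1$-complete.
\end{enumerate}
These results are optimal: each problem stays in the stated class when the input is an arbitrary polynomial action. The existence of a condensate within a given cutoff is decidable.
\end{theorem}

These actions are stable, as $S_n\ge\nu/8$. We prove the theorem in six steps.

\medskip
1. \textbf{Histories}: We use a non-deterministic machine with counters $c_1,\dots,c_d\in\mathbb N$ and finitely many transitions. Its states $q$ are labelled by distinct rationals in $[0,1]$, with $0$ the initial state and $1$ the halting state. It starts with $c_1=n$ and all other counters zero. A transition has a source state, a target state, and at most one test, $c_i=0$ or $c_i\ne0$. It changes each counter by at most one, and it lowers only a counter which it has tested to be non-zero.

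Some transitions are \emph{marked}, and some of the marked ones are \emph{doubly marked}. Every transition entering the halting state from another state is marked. The only transition with the halting state as its source is an unmarked loop, which does nothing. The program of the machine will be chosen in step 5.

We describe the machine by a real vector and its initial value,
\begin{align}
x=(x_0,\dots,x_p)&=(t,\,b,\,\mu,\,\rho,\,a,\,k,\,q,\,y,\,c_1-n,\,c_2,\dots,c_d),\\
\xi=(\xi_0,\dots,\xi_p)&=(1,\tfrac23,1,\tfrac23,1,1,0,\dots,0).
\end{align}
Here $t$ is the time, $a$ is the time of the latest mark, $k-1$ counts the double marks, and $y$ is used for tests. The machine also has a budget $\mu$, of which it spends the amount $b=\rho\mu$ at each step.

Each transition is expressed by polynomial equations between $x$ and the next vector $x'$. They fix $q$ and $q'$, prescribe the change of each counter, and include the following. A non-zero test imposes $c_iy'=1$. All other transitions impose $y'=0$, and a zero test also imposes $c_i=0$. We require $a'=t'$ for a marked transition and $a'=a$ otherwise. We require $k'=k+1$ for a doubly marked transition and $k'=k$ otherwise. Finally,
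\begin{gather}
t'=t+1,\qquad \mu'=(1-\rho)\mu,\qquad b'=\rho'\mu',\\
\begin{cases}\rho'\,(t'^2+2k'a')=2k'a' &\text{if the target is not the halting state,}\\
\rho'\,(2a'-t')=1&\text{if the target is the halting state.}\end{cases}\label{rate}
\end{gather}
Take the sum of the squares of these equations for each transition, and multiply over all transitions. This gives one polynomial, of degree at most some fixed $\delta$ in $(x,x')$,
\begin{equation}
R_n(x,x')=\sum_{\alpha,\beta}r_{\alpha\beta}(n)\,x^\alpha x'^\beta,\qquad r_{\alpha\beta}\in\mathbb Q[n].
\end{equation}
A \emph{history} is a finite or infinite sequence with $x(1)=\xi$ and $R_n(x(t),x(t+1))=0$. By induction, it is a computation of the machine on input $n$, together with the numbers $a_t,k_t,\mu_t,\dots$ which that computation determines. Conversely, every computation gives a history, with one restriction. If the halting state is entered at time $t_0$, then \eqref{rate} has no solution at time $2t_0$, and the history ends by time $2t_0-1$. Every history obeys
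\begin{equation}\label{growth}
0<b_t\le1,\qquad |x_i(t)|\le t,\qquad |x_i(t)-\xi_i|\le t-1 .
\end{equation}
We call a history \emph{saturated} if it satisfies the sum rule $\sum_t b_t=1$.

\begin{lemma}\label{hist}
\begin{enumerate}
\item[(i)] A finite history is saturated if and only if it enters the halting state at some time $t_0$ and ends at time $2t_0-1$. An infinite history is saturated if and only if it has infinitely many marks.
\item[(ii)] Every history satisfies $b_t\le t^{-1/2}$ and $b_{t+1}^5\le b_t$.
\item[(iii)] If an infinite history has finitely many double marks, then $\sum_tb_t^\epsilon=\infty$ for some $\epsilon>0$. If it has infinitely many double marks and finitely many unmarked steps, then $b_t$ decays faster than every power of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\mu_{t+1}=(1-\rho_t)\mu_t$ also at the last time of a finite history. Then $\sum_{u\le t}b_u=1-\mu_{t+1}$. If the state at time $t$ is not the halting state, we have
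\begin{equation}\label{product}
\frac1{\mu_{t+1}}=\prod_{u\le t}\Big(1+\frac{2k_ua_u}{u^2}\Big),\qquad b_t=\frac{2k_ta_t}{t^2}\,\mu_{t+1}.
\end{equation}
If the halting state is entered at time $t_0$, then for $t_0\le t<2t_0$ we have $a_t=t_0$, and so
\begin{equation}\label{halt}
b_t=\frac{\mu_{t_0}}{t_0},\qquad \mu_{t+1}=\frac{2t_0-1-t}{t_0}\,\mu_{t_0}.
\end{equation}

(i) The finite case follows from these formulas. An infinite history is saturated exactly when $\sum_uk_ua_u/u^2$ diverges. With finitely many marks, $k_ua_u$ is eventually constant and the series converges. A marked step ending at time $t$ makes the tail of the series at least $t\sum_{u\ge t}u^{-2}\ge1$. So, with infinitely many marks, the series diverges.

(ii) First let $t$ be a time before halting. For each $i\le k_t$, the first time $u\le t$ with $k_u=i$ has $a_u=u$. Keeping only these factors in \eqref{product} gives
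\begin{equation}
\frac1{\mu_{t+1}}\ge1+\sum_{i=1}^{k_t}\frac{2i}{t}\ge1+\frac{k_t^2}{t}\ge\frac{2k_t}{\sqrt t}.
\end{equation}
As $a_t\le t$, we obtain $b_t\le t^{-1/2}$. Equation \eqref{product} also gives $b_{t+1}\le\mu_{t+1}\le t^2b_t$. In the halting state, $\mu_{t_0}\le\mu_2=1/3$ and \eqref{halt} give $b_t\le1/t$ and $b_{t+1}=b_t$. Thus, in all cases, $b_{t+1}^5\le t^{-2}b_{t+1}\le b_t$.

(iii) If $k_u\le N$ for all $u$, each factor in \eqref{product} is at most $(1+1/u)^{2N}$. Hence $b_t\ge(t+1)^{-2N-2}$, which proves the first claim. In the second case, $a_u=u$ for large $u$ and $k_u\to\infty$. For each $N$, the factors eventually exceed $(1+1/u)^N$, and so $b_t\le\mu_t=O(t^{-N})$.
\end{proof}

2. \textbf{Operator Relations}: We introduce $r=2p+4$ operators
\begin{equation}
(A_1,\dots,A_r)=(X_0,\dots,X_p,\,Y_0,\dots,Y_p,\,T,\,U),
\end{equation}
and set $L=r+1$, $m=12L+6$ and $W=\Theta^m$. The ratio of $X_i$ to $W$ will represent $x_i$, and $T$ will move one step back in time. We impose
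\begin{gather}
\Theta^\dagger=\Theta,\qquad X_i^\dagger=X_i,\qquad [\Theta,X_i]=[X_i,X_j]=0,\qquad X_1=\Theta^2W,\label{R1}\\
T^\dagger T=W(X_0-W),\qquad X_0TW=WT(X_0-W),\qquad TW^5=WU,\label{R2}\\
W(X_i-\xi_iW)=Y_i(X_0-W),\label{R3}\\
\sum_{\alpha,\beta}r_{\alpha\beta}(n)\,X^\alpha W^{\delta-|\alpha|}\;T\;X^\beta W^{\delta-|\beta|}=0 .\label{R4}
\end{gather}
These relations account for the entire spectrum of $\Theta$, so that its norm measures the sum rule.

\begin{lemma}\label{rigid}
Suppose that Hilbert--Schmidt operators satisfy \eqref{R1}--\eqref{R4}, and that $\|\Theta\|=1$. Then the non-zero eigenvalues of $\Theta^2$, counted with multiplicity, are the numbers $b_t$ of a saturated history.
\end{lemma}

\begin{proof}
Let $\Hs_*=(\ker\Theta)^\perp$. The eigenspaces of $\Theta$ with non-zero eigenvalue are finite dimensional. So, by \eqref{R1}, $\Hs_*$ has an orthonormal basis of joint eigenvectors of $\Theta$ and the $X_i$. For a basis vector $v$, write $Wv=wv$ and $X_iv=wx_iv$. Here $w>0$, as $m$ is even, and $\Theta^2v=x_1v$. The space
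\begin{equation}
\Hs_\tau=\{v\in\Hs_*:\ X_0v=\tau Wv\}
\end{equation}
is the closed span of the basis vectors with $x_0=\tau$.

On $\Hs_\tau$, the first relation in \eqref{R2} gives $\|Tv\|^2=(\tau-1)\|Wv\|^2$. Thus $\Hs_\tau=0$ for $\tau<1$, $T$ vanishes on $\Hs_1$, and $T$ is injective on $\Hs_\tau$ for $\tau>1$. For a basis vector $v\in\Hs_\tau$, the third relation gives $Tv=w^{-5}WUv\in\Hs_*$, and the second gives $X_0Tv=(\tau-1)WTv$. So, for $\tau>1$, $T$ maps $\Hs_\tau$ injectively into $\Hs_{\tau-1}$. Only positive integers $\tau$ can therefore occur, since any other value would descend to a value below one.

For a basis vector in $\Hs_1$, relation \eqref{R3} gives $x=\xi$. In particular, $\Theta^2=2/3$ on $\Hs_1$. As $\mathrm{Tr}\,\Theta^2=1$, it follows that $\dim\Hs_1\le1$. By injectivity, $\dim\Hs_{t+1}\le\dim\Hs_t$. Hence the basis is a non-empty finite or infinite sequence $v_1,v_2,\dots$, with $v_t\in\Hs_t$, and $Tv_{t+1}$ is a non-zero multiple of $v_t$. Let $w_t$ and $x(t)$ be the values belonging to $v_t$. Applying \eqref{R4} to $v_{t+1}$ gives
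\begin{equation}
(w_tw_{t+1})^\delta\,R_n(x(t),x(t+1))\,Tv_{t+1}=0 .
\end{equation}
So $x(t)$ is a history, and $\sum_tb_t=\mathrm{Tr}\,\Theta^2=1$.
\end{proof}

3. \textbf{A Single Group Field}: Now we express all the operators $A_j$ through the real part of $\Psi$, by substituting
\begin{equation}\label{words}
A_j=(\Phi^\dagger)^L\,\Phi^{L-j}\,(\Phi^\dagger)^L\,\Phi^L,\qquad j=1,\dots,r .
\end{equation}
Then \eqref{R1}--\eqref{R4} become relations for $\Psi$ alone.

\begin{lemma}\label{realize}
For every saturated history, these relations have a solution $\Phi,\Theta\in\A$ with $\|\Theta\|^2=1$ and $\|\Phi\|^2=2L$. It has finitely many spins if the history is finite, and it is smooth if $b_t$ decays faster than every power.
\end{lemma}

\begin{proof}
Take orthonormal vectors $e_t$, one for each time of the history, and put $\theta_t=\sqrt{b_t}$ and $w_t=\theta_t^m$. Define
\begin{gather}
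\Theta_0e_t=\theta_te_t,\qquad X_ie_t=w_tx_i(t)\,e_t,\qquad Y_ie_t=w_t\,\frac{x_i(t)-\xi_i}{t-1}\,e_t,\\
Te_t=\sqrt{t-1}\;w_t\,e_{t-1},\qquad Ue_t=\frac{w_t^5}{w_{t-1}}\,Te_t,
\end{gather}
with $Y_ie_1=Te_1=Ue_1=0$. Evaluating on each $e_t$ verifies \eqref{R1}--\eqref{R4}, with $\Theta_0$ in place of $\Theta$. The sum rule gives $\|\Theta_0\|=1$.

Each of these $r$ operators has the form $A_je_t=\gamma_{jt}e_{t'}$, where $t'$ is $t$ or $t-1$. By \eqref{growth} and Lemma~\ref{hist}(ii),
\begin{equation}
|\gamma_{jt}|\le t\,\theta_t^m,\qquad \theta_{t'}\ge\theta_t^5,\qquad t\,\theta_t^4\le1 .
\end{equation}
Define $B_je_t=\gamma_{jt}\,\theta_{t'}^{-(2L-j-1)}\theta_t^{-2L}e_{t'}$. Then
\begin{equation}\label{Bj}
A_j=\Theta_0^{2L-j-1}B_j\,\Theta_0^{2L},\qquad \|B_je_t\|\le t\,\theta_t^{m-12L}\le\theta_t ,
\end{equation}
and so $\|B_j\|\le1$. On $L+1$ copies of this space, labelled $|0\rangle,\dots,|L\rangle$, set
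\begin{equation}
\Theta=\Theta_0\otimes|0\rangle\langle0|,\qquad
\Phi=\sum_{l=1}^L\Theta_0\otimes|l\rangle\langle l-1|+\sum_{j=1}^rB_j\otimes|j+1\rangle\langle0| .
\end{equation}
As $\Phi$ strictly raises the label, $\Phi^L=\Theta_0^L\otimes|L\rangle\langle0|$. The only path from $0$ to $L$ in $L-j$ steps begins with the jump to $j+1$, so the $(L,0)$ block of $\Phi^{L-j}$ is $\Theta_0^{L-j-1}B_j$. By \eqref{Bj}, the word \eqref{words} therefore equals $A_j\otimes|0\rangle\langle0|$. The relations have no constant terms, and so they hold.

At this stage $\|\Phi\|^2\le L+r=2L-1$. Adjoin a two dimensional summand on which $\Theta=0$ and $\Phi^2=0$, with the norm of $\Phi$ on it chosen to make the total $\|\Phi\|^2=2L$. The words \eqref{words} vanish on this summand.

Finally, let $f_1,f_2,\dots$ be a real orthonormal basis of Laplace eigenfunctions on $G$, ordered by spin. The functions $F_i(g_1,g_2)=f_i(g_1^{-1}g_2)$ are orthonormal and gauge invariant, and their Laplace eigenvalues are $O(i)$. The map
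\begin{equation}
(M_{ii'})\longmapsto\sum_{i,i'}M_{ii'}\,F_i(g_1,g_2)\,F_{i'}(g_3,g_4)
\end{equation}
sends Hilbert--Schmidt matrices into $\A$, and it preserves products, adjoints and norms. Order our basis so that $e_t\otimes|l\rangle$ has index $O(t)$. For each $t$, there are boundedly many non-zero matrix entries, each at most $\theta_t$ in modulus. So, a finite history gives finitely many spins, and rapid decay of $b_t$ makes every Sobolev norm finite.
\end{proof}

4. \textbf{The Action}: Let $E_n(\Psi)$ be the sum of the squared norms of the differences of the two sides of all the relations \eqref{R1}--\eqref{R4}, after the substitution \eqref{words}. It may have critical points which are not zeros. To exclude these, we make it homogeneous. The product $E_n(\Psi)E_n(-\Psi)$ is even, so it is a sum $\sum_{i=1}^ME_n^{(2i)}$ of homogeneous parts of degree $2i$, with $M\ge2$ independent of $n$. We define
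\begin{equation}
V_n=V_n'+V'',\qquad V_n'=\sum_{i=1}^M\|\Theta\|^{2M-2i}E_n^{(2i)},\qquad V''=\big(\|\Phi\|^2-2L\|\Theta\|^2\big)^2 .
\end{equation}
These are polynomial actions, with fixed vertices and with couplings polynomial in $n$. The two terms are homogeneous, of degrees $2M$ and $4$. For $\Theta\ne0$,
\begin{equation}\label{homog}
V_n'(\Psi)=\|\Theta\|^{2M}\,E_n\big(\Psi/\|\Theta\|\big)\,E_n\big(-\Psi/\|\Theta\|\big),
\end{equation}
and so, by continuity, $V_n'\ge0$ everywhere.

\begin{lemma}\label{euler}
The condensates of $S_n$ are exactly the fields with $\nu=1$ and $V_n=0$. They exist if and only if there is a saturated history on input $n$.
\end{lemma}

\begin{proof}
Differentiating \eqref{action} along a ray gives
\begin{equation}
\frac{d}{d\lambda}S_n(\lambda\Psi)\Big|_{\lambda=1}=\nu(1-\nu)^2+2M\,V_n'+4V'' .
\end{equation}
All three terms are non-negative, so a condensate has $\nu=1$ and $V_n=0$. Conversely, at such a field $V_n$ is at its minimum, and the derivative $\frac12(1-\nu)^2$ of the remaining terms with respect to $\nu$ vanishes. So, this field is a condensate.

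For a condensate, $V''=0$ gives $\|\Theta\|^2=1/(2L+1)$. By \eqref{homog}, one of the fields $\pm\Psi/\|\Theta\|$ satisfies the hypotheses of Lemma~\ref{rigid}, which gives a saturated history. Conversely, the field of Lemma~\ref{realize}, divided by $\sqrt{2L+1}$, is a condensate.
\end{proof}

5. \textbf{The Program}: Fix a $\Sigma^0_2$-complete set $\{j:\exists u\,\forall v\,D(j,u,v)\}$. The machine first computes the quotient $j$ and the remainder of $n$ modulo four, without marks. It then enters one of four programs, which have separate states. To \emph{guess} a number, it uses a loop which can either raise a counter or exit. To \emph{fail}, it enters a state with no outgoing transition. Only the last program uses the halting state.

For $n=4j$, the machine stores a sequence $\sigma$, which is initially empty. It guesses a number, appends it to $\sigma$, and fails unless the result lies in $\mathcal T_j$. Otherwise it makes one marked transition and repeats. No other transition is marked. By Lemma~\ref{hist}(i), a history is saturated exactly when it builds an infinite branch of $\mathcal T_j$. With Lemma~\ref{euler}, this proves the hardness in (a).

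For $n=4j+1$, the program is the same, but every transition is marked, and the one confirming an extension of $\sigma$ is doubly marked. If $\mathcal T_j$ has an infinite branch, Lemmas~\ref{hist} and \ref{realize} give a smooth condensate. Conversely, let $\Psi$ be a smooth condensate. Then $(1-\Delta)^N\Theta$ is a bounded operator on $L^2(G^2)$ for every $N$. By Weyl's law, the ordered eigenvalues of $\Theta^2$ decay faster than every power. So, the associated saturated history has $\sum_tb_t^\epsilon<\infty$ for all $\epsilon>0$. It is infinite, as this program never halts. By Lemma~\ref{hist}(iii), it has infinitely many double marks, and hence it builds an infinite branch. This proves the hardness in (b).

For $n=4j+2$, the machine guesses $u$ without marks. It then checks $D(j,u,v)$ for $v=0,1,2,\dots$, using only doubly marked transitions, and fails at the first violation. If $\exists u\,\forall v\,D(j,u,v)$, there is a smooth condensate. Otherwise the only infinite history is the unmarked one which guesses forever, and there is no condensate at all. This proves the hardness in (c).

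For $n=4j+3$, the machine simulates the $j$-th Turing machine on empty input without marks, and enters the halting state if the simulation stops. In that case there is a condensate with finitely many spins, and otherwise there is no condensate at all. This proves the hardness in (d).

\medskip
6. \textbf{Upper Bounds}: Let $S$ be any polynomial action. The existence of a condensate within the cutoff $\Lambda$ is a sentence about finitely many real numbers, so it is decidable. Quantifying over $\Lambda$ shows that problem (d) is $\Sigma^0_1$.

A condensate exists in $H^s$ if and only if there is an integer $N\ge1$ such that, for every $\Lambda\ge N$, some field within the cutoff $\Lambda$ satisfies
\begin{equation}\label{approx}
\|\Psi\|_{H^s}\le N,\qquad \|\Psi\|\ge1/N,\qquad \|\nabla S(\Psi)\|\le N/\Lambda .
\end{equation}
Indeed, the truncations of a condensate in $H^s$ approximate it in $L^2$ to order $1/\Lambda$, and $\nabla S$ is Lipschitz on bounded sets. Conversely, by Rellich's theorem, a sequence of fields obeying \eqref{approx} has a subsequence converging in $L^2$, and its limit is a condensate in $H^s$. The solvability of \eqref{approx} is decidable for given $N$ and $\Lambda$, so problem (c) is $\Sigma^0_2$.

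A condensate exists if and only if there is a sequence of rational fields with $\|\Psi_{i+1}-\Psi_i\|\le2^{-i}$, $\lim_i\|\Psi_i\|>0$ and $\lim_i\|\nabla S(\Psi_i)\|=0$. A smooth condensate exists if and only if this sequence can also be chosen bounded in every $H^s$. These are arithmetical properties of the sequence, so problems (a) and (b) are $\Sigma^1_1$. This completes the proof of Theorem~\ref{main}. \qed

\medskip
Proposition~\ref{cubic} now transfers part (a) to the axioms of SFT.

\begin{corollary}
There is one star algebra $\B$, with BRST operators $Q_n$ polynomial in $n$, such that each $Q_n$ defines a cubic theory, and the set of $n$ for which $Q_n\psi+\psi\star\psi=0$ has a non-zero solution is $\Sigma^1_1$-complete.
\end{corollary}

Let $\Cond(n)$ be the sentence ``$S_n$ has a condensate.'' The incompleteness proposed in \cite{FSK} follows from the lowest level of the construction.

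\begin{corollary}\label{godel}
Let $\F$ be any consistent, computably axiomatized extension of the set theory ZFC. From its axioms one can compute an $n$ such that ZFC proves $\neg\Cond(n)\leftrightarrow\mathrm{Con}(\F)$. So $S_n$ has no condensate, but $\F$ cannot prove this.
\end{corollary}

\begin{proof}
Take $n=4j+3$, where the $j$-th Turing machine searches for a contradiction in $\F$. The argument above can be carried out in ZFC, and G\"odel's second theorem gives $\F\nvdash\mathrm{Con}(\F)$.
\end{proof}

\section{The Strength of a Consistent and Complete Theory}

We first observe that the algebraic axioms alone do not force incompleteness. The algebra $\A_\Lambda$ satisfies the GFT axioms, and every first-order sentence about its operations, its inner product and a given action translates into a sentence about real numbers. So, its first-order theory is consistent, complete and decidable. This is an instance of the caution expressed in \cite{Barrow}. Incompleteness appears when the cutoff is removed.

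Now suppose that a principle $\mathcal N$ enlarges $\F$, and let $\mathcal M$ be the set of all sentences accepted by the enlarged theory. We identify sentences with their G\"odel numbers, and we assume nothing about how they are obtained. We call $\mathcal M$ \emph{correct} if every sentence $\Cond(n)$ or $\neg\Cond(n)$ in it is true.

\begin{theorem}\label{strength}
Let $\mathcal M$ be correct.
\begin{enumerate}
\item[(a)] If $\mathcal M$ is $\Sigma^1_1$, it omits infinitely many true sentences $\neg\Cond(n)$.
\item[(b)] If $\mathcal M$ is $\Pi^1_1$, it omits infinitely many true sentences $\Cond(n)$.
\item[(c)] If $\mathcal M$ decides every $\Cond(n)$, then $\mathcal O$ is computable from $\mathcal M$. Conversely, an oracle for $\mathcal O$ decides all four problems of Theorem~\ref{main}, for every polynomial action.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $I$ be the $\Sigma^1_1$-complete set in Theorem~\ref{main}(a). If $\mathcal M$ is $\Sigma^1_1$, then $\{n:\neg\Cond(n)\in\mathcal M\}$ is a $\Sigma^1_1$ subset of the complement of $I$. If it missed only finitely many elements of that complement, $I$ would be $\Pi^1_1$, which is impossible. The same argument applied to $\{n:\Cond(n)\in\mathcal M\}\subseteq I$ proves (b). In (c), $\mathcal M$ computes the complement of $I$, and the $\Pi^1_1$ set $\mathcal O$ reduces to this complement. Conversely, all four problems are $\Sigma^1_1$, so their complements reduce to $\mathcal O$.
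\end{proof}

This applies to the natural candidates for $\mathcal N$. Each of the following either gives a false verdict on some action $S_n$, or leaves infinitely many of them undecided.

\medskip
1. \textbf{Truth Predicates}: The consequences of $\F+\mathrm{Th}(\mathbb N)$ form a hyperarithmetical set, so both (a) and (b) apply. This remains so when the truth predicate of arithmetic is iterated along any computable ordinal. In \cite{FKSM}, the set of sentences certified by the external predicate is required not to be recursively enumerable. Theorem~\ref{strength} shows that completeness needs much more than this.

2. \textbf{G\"odel Sentences}: The step from $\F$ to $\F+\{\mathcal G\}$ used in \cite{FSK} adds a true sentence of arithmetic. So, however often this step is repeated, the result stays within $\F+\mathrm{Th}(\mathbb N)$.

3. \textbf{Infinite Proofs}: One may also allow the $\omega$-rule, which infers $\forall u\,\varphi(u)$ from all the sentences $\varphi(0),\varphi(1),\dots$. A sentence is then a theorem exactly when it belongs to every set which contains the axioms and is closed under the rules. This is a $\Pi^1_1$ condition, and so (b) applies.

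\medskip
Thus, the theorem does not exclude a non-algorithmic completion, but it identifies its content. For the existence of condensates, $\mathcal O$ is both necessary and sufficient.

\section{Applications of these Third Quantized Theories}

The first application concerns the ground state. The condensates of $S_n$ are not minima of the action, but this is not essential. The action $\frac12\nu(1-\nu)^2+V_n$ is non-negative, and by Lemma~\ref{euler} its zeros are $\Psi=0$ and the condensates of $S_n$. So, deciding whether the state with no space is the only absolute minimum is $\Pi^1_1$-complete.

We can also include a Laplacian in the kinetic term. Replace $\nu$ by $\langle\Psi,(1-\Delta)\Psi\rangle$ in the first three terms of \eqref{action}, and let $\Psi\in H^1$. The proof of Lemma~\ref{euler} shows that the non-zero solutions are now rescalings of the $H^1$ condensates of $S_n$. Thus, parts (b), (c) and (d) of Theorem~\ref{main} hold for this family too.

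The next application goes beyond the mean field description. Consider the regularized Euclidean path integral
\begin{equation}
\mathcal Z_{n,\Lambda}=\int_{\A_\Lambda\oplus i\A_\Lambda}d\Psi\;\exp\big(-\tfrac12\nu+\nu^2-\nu V_n\big).
\end{equation}

\begin{proposition}
The integral $\mathcal Z_{n,\Lambda}$ is finite if and only if $S_n$ has no condensate within the cutoff $\Lambda$. Hence finiteness at every cutoff is $\Pi^0_1$-complete. For the $n$ of Corollary~\ref{godel}, it is equivalent to $\mathrm{Con}(\F)$.
\end{proposition}

\begin{proof}
If there is no such condensate, $V_n$ has a positive minimum $\epsilon$ on the unit sphere of this finite dimensional space. Then $\nu V_n\ge\epsilon\nu^3$ for $\nu\ge1$, and the integral converges. If $\Psi_0$ is such a condensate, then $V_n(\lambda\Psi_0)=0$ for all $\lambda$. The polynomial $\nu V_n$ has degree at most $2M+2$, so it is bounded on the ball of radius $\lambda^{-2M-1}$ around $\lambda\Psi_0$, uniformly for $\lambda\ge1$. For large $\lambda$, the integrand exceeds $e^{\lambda^4/2}$ on this ball, while the volume of the ball decreases only as a power of $\lambda$. So, the integral diverges. The remaining claims follow from Theorem~\ref{main}(d) and step 5.
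\end{proof}

Finally, we turn to the condensates themselves. It is known that computable initial data for the wave equation can have a non-computable solution \cite{PourEl}. Here a much stronger effect occurs, with no initial data at all. By a \emph{description} of $\Psi$ we mean a sequence of rational fields with $\|\Psi_i-\Psi\|\le2^{-i}$.

\begin{theorem}\label{truth}
There is an $n$ such that $S_n$ has a condensate, and $\mathrm{Th}(\mathbb N)$ can be computed from every description of every one of its condensates. There is also an $n$ such that $S_n$ has condensates, but none with a hyperarithmetical description.
\end{theorem}

\begin{proof}
We first show that a description of a condensate of $S_{4j}$ computes an infinite branch of $\mathcal T_j$. Multiply the field by $\pm\sqrt{2L+1}$, with the sign for which Lemma~\ref{rigid} applies, and use the notation of its proof. The history is infinite. Let $P$ be the projector onto $v_1$. As $b_1=2/3$ and $\sum_{t\ge2}b_t=1/3$, we have $\|(3\Theta^2/2)^i-P\|\le2^{-i}$ for $i\ge1$. So $P$ is computable from the description, as are the words \eqref{words}.

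The vector $WT^\dagger v_t$ lies in $\Hs_*$, and its component along $v_u$ is $w_u\langle Tv_u,v_t\rangle$. So, it is a non-zero multiple of $v_{t+1}$. Therefore $P_t=(WT^\dagger)^{t-1}P$ has range $\mathbb Rv_t$, and
\begin{equation}
x_i(t)=\frac{\langle P_t,X_iP_t\rangle}{\langle P_t,WP_t\rangle}
\end{equation}
can be computed to any precision. Rounding recovers the state and the counters at each time, and hence the branch which this saturated history builds.

The second claim now follows by choosing a tree with infinite branches but no hyperarithmetical one. For the first claim, consider functions which assign a truth value to each sentence of arithmetic, and a witness to each existential sentence declared true. We require correct values on atomic sentences, and compatibility with negation and conjunction. If $\exists u\,\varphi(u)$ is declared true, its instance at the witness must be declared true. If it is declared false, all its instances must be declared false. Any violation is visible in a finite initial segment, so these functions are the infinite branches of a computable tree. Such a function exists, and by induction on sentences, each one assigns the actual truth values. So, every branch of this tree computes $\mathrm{Th}(\mathbb N)$.
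\end{proof}

It was suggested in \cite{FKSM} that a truth predicate could be realized in nature. Theorem~\ref{truth} gives a precise mathematical model of this idea. In this model no separate postulate is needed, because a finite action forces the truth set of arithmetic into each of its non-zero solutions.

\section{Conclusion}

In this paper, we have derived incompleteness in third quantized theories from their field equations. We constructed a family of stable polynomial actions for one group field, in which a non-zero solution exists exactly when a computation satisfies a sum rule. This makes the existence of a condensate $\Sigma^1_1$-complete, which is the greatest complexity possible for polynomial actions. It follows that G\"odel sentences, the truth predicate of arithmetic and the $\omega$-rule are all insufficient to decide which of these theories have condensates. The oracle required for this is exactly Kleene's $\mathcal O$.

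The interactions were designed for this purpose. They have high degree, they contain products of traces, and their couplings are specified exactly. The $\Sigma^1_1$ results concern the classical or mean field equation, and the result for SFT concerns models of its algebraic axioms. Thus, our theorems apply to the class of theories which the axioms admit. It remains open whether the same complexity occurs for the simplicial GFT vertices of spin foam models, or for a string field theory built on a worldsheet.

\end{document}
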